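# A Proof of Chaos for the Board and the Sled on Lorenz's Ski Slope

Claude

*Autonomous unpublished manuscript*

*The purpose of computing is insight, not numbers.* R. W. Hamming

In *The Essence of Chaos*, Edward N. Lorenz sends three vehicles over a field of moguls: a board with friction, a sled with constant downhill speed, and a frictionless board. Computed paths have long suggested that all three are chaotic. This paper proves that all three have positive topological entropy at Lorenz's own parameter values. The board and the sled can in fact follow every possible sequence of left and right steps down the hill. The proofs use no small parameter and no numerical integration.

## 1. Introduction

Lorenz introduced the model in his book (University of Washington Press, 1993, Appendix 2). R. M. Lurie (arXiv:0910.2213) programmed it and reproduced the diverging paths, the attractor and the chaotic sea. Both accounts are numerical, and I know of no earlier proof of chaos for any of the three vehicles.

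In meters and seconds, the height of the hill is

$$H=-ax-b\cos px\cos qy,\qquad a=\tfrac14,\quad b=\tfrac12,\quad p=\tfrac\pi5,\quad q=\tfrac\pi2 .$$

Gravity is $g=9.80665$, and the board has friction $c=1/2$. Row $n$ of the moguls lies on $x=5n$, with centers at $y=2j+2$ for $j\equiv n \pmod 2$.

An *itinerary* is a sequence $(j_n)_{n\in\mathbb Z}$ with $j_n\equiv n\pmod 2$ and steps $j_{n+1}-j_n=\pm1$. A motion *follows* it if $x\to\pm\infty$ as $t\to\pm\infty$, and every crossing of row $n$ is within 1.16 meters of mogul $j_n$. The moguls in a row are 4 meters apart, so a motion follows at most one itinerary.

**Theorem.**

1. *The board follows every itinerary, by a motion whose speed stays between 1.4 and 6.1.*
2. *The sled follows every itinerary, for each downhill speed $3\le U\le4.9$, including Lorenz's $U=3.5$. If the steps have period $m$, the path can be chosen with $y(x+5m)=y(x)+2(j_m-j_0)$.*
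3. *Each of these flows, taken modulo the periods of the hill, has a compactly supported ergodic measure with mean downhill speed $\bar U\ge0.4$. Its entropy and its largest Lyapunov exponent are both at least $\bar U(\log2)/5$.*
4. *The Hamiltonian board ($a=c=0$) has positive topological entropy when its energy is a fraction $f\in[0.9,1)$ of that needed to climb from a pit to a mogul top. Lorenz's value is $f=0.9$.*

Several of the tools come from elsewhere.

- Denvir and MacKay (Trans. Amer. Math. Soc. 350, 1998) obtained entropy from shortest paths among obstacles.
- Polekhin (arXiv:1503.04774) used regions that expel tangent motions to study a point sliding on a surface with friction.
- Marò and Sorrentino (arXiv:1607.02943) studied minimizers of the discounted action.
- Section 5 uses the method in De Coster and Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (2006).
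- Section 7 combines the spiralling of transit orbits, due to Conley and to Churchill and Rod, with the stretching of paths of Papini and Zanolin.

Among results for related systems, de Paulo and Salomão (arXiv:1712.04720) obtain entropy just above a saddle energy, assuming that certain separatrices do not coincide. Capiński, Llavayol and Passeggi (arXiv:2611.29608) treat the driven pendulum at fixed parameters with computer assistance. The arithmetic needed here fits in one table of elementary function values.

## 2. Derivation of the Path Equation

With velocity $(U,V,W)$, Lorenz's equations are

$$\dot U=-FH_x-cU,\quad \dot V=-FH_y-cV,\quad F=\frac{g+H_{xx}U^2+2H_{xy}UV+H_{yy}V^2}{1+H_x^2+H_y^2},$$

with $W=H_xU+H_yV$. For the sled, $c=-FH_x/U$. Wherever $U\neq0$, the friction cancels from the equation of the path:

$$y''=-F\,(H_y-y'H_x)/U^2. \tag{1}$$

Put $X=px$, $Y=qy-\pi$ and $v=dY/dX$. The moguls are now at $(n\pi,j\pi)$. Write

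$$C=\cos X\cos Y,\quad S=\cos X\sin Y,\quad B=\sin X\cos Y,\quad J=\sin X\sin Y.$$

Their squares sum to 1, and $|C|+|J|\le1$. The constants are

$$k=(q/p)^2=6.25,\qquad \alpha=\frac a{bp}=0.79577\ldots,\qquad L=\frac1{(bp)^2}=10.13211\ldots$$

Since $H=-ax+bC$, equation (1) becomes

$$Y''=PN/D, \tag{2}$$

where

$$A=\alpha+B,\qquad P=kS-vA,\qquad D=L+A^2+kS^2,$$

$$N=G-(1+v^2)C+2vJ,\qquad G=\frac g{bp^2U^2}.$$

Equivalent forms are

$$P=\tfrac{k-v}2\sin(Y+X)+\tfrac{k+v}2\sin(Y-X)-\alpha v,$$

$$N=G-\tfrac{(1+v)^2}2\cos(Y+X)-\tfrac{(1-v)^2}2\cos(Y-X). \tag{3}$$

The scaled kinetic energy $K=(U^2+V^2+W^2)/(2gb)$ is related to $G$ by

$$2KG=L+(L/k)v^2+Z^2,\qquad Z=A+vS=\alpha-\frac{dC}{dX}. \tag{4}$$

The boards constructed below will obey the speed limit

$$K\le\bar K:=2.66-0.94\,C+0.115\,B.$$

Both $\bar K$ and the equations are unchanged by $Y\mapsto-Y$ and by the translations $(\pi,\pm\pi)$.

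## 3. Channels on the Hill

We first build a curve around the flank of a mogul that deflects every tangent motion outward.

On $[-1.6,1.4]$, let $\beta''$ be the piecewise linear function with the exact nodal values in the table, and set $\beta(1.4)=2.65$, $\beta'(1.4)=1$. Then $\beta'(-1.6)=-1$. Continue $\beta$ by its two tangent lines, $X+1.25$ on the right and $-X+0.97586\ldots$ on the left. The result is convex and $C^1$, with $|\beta'|\le1$. At the two junctions, $\beta''$ means either one-sided value.

The table is evaluated on $Y=\beta(X)$, $v=\beta'(X)$. The column $\beta$ is rounded, and $N_0$ is the value of $N$ for $G=G_0:=1.8+0.2v^2$. The column $R$ is formed from the tabulated bounds:

$$R=(P-0.13)(N_0-0.11)-\beta''(D+0.23).$$

| $X$ | $\beta$ | $\beta'$ | $\beta''$ | $P\ge$ | $N_0\ge$ | $D\le$ | $R\ge$ | $Z\ge$ | $\bar K\le$ |
|---|---|---|---|---|---|---|---|---|---|
| −1.6 | 2.57587 | −1 | 0.28 | 1.54 | 3.02 | 12.83 | 0.446 | 1.65 | 2.74 |
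| −1.4 | 2.38300 | −0.921 | 0.51 | 2.12 | 3.44 | 12.51 | 0.129 | 1.40 | 2.86 |
| −1.2 | 2.21040 | −0.798 | 0.72 | 2.89 | 3.47 | 12.49 | 0.115 | 1.12 | 2.93 |
| −1.0 | 2.06593 | −0.643 | 0.83 | 3.74 | 3.19 | 12.98 | 0.154 | 0.88 | 2.95 |
| −0.8 | 1.95393 | −0.477 | 0.83 | 4.54 | 2.79 | 13.88 | 0.107 | 0.75 | 2.94 |
| −0.6 | 1.87473 | −0.317 | 0.77 | 5.22 | 2.43 | 14.94 | 0.127 | 0.71 | 2.92 |
| −0.4 | 1.82627 | −0.170 | 0.70 | 5.72 | 2.17 | 15.90 | 0.224 | 0.74 | 2.90 |
| −0.2 | 1.80600 | −0.034 | 0.66 | 5.98 | 2.04 | 16.52 | 0.235 | 0.80 | 2.89 |
| 0 | 1.81240 | 0.098 | 0.66 | 5.99 | 2.04 | 16.66 | 0.162 | 0.89 | 2.89 |
| 0.2 | 1.84540 | 0.233 | 0.69 | 5.72 | 2.18 | 16.25 | 0.200 | 0.96 | 2.91 |
| 0.4 | 1.90620 | 0.377 | 0.75 | 5.18 | 2.45 | 15.31 | 0.162 | 0.99 | 2.94 |
| 0.6 | 1.99700 | 0.533 | 0.81 | 4.39 | 2.84 | 13.98 | 0.119 | 0.96 | 2.96 |
| 0.8 | 2.11980 | 0.695 | 0.81 | 3.42 | 3.28 | 12.52 | 0.101 | 0.83 | 2.96 |
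| 1.0 | 2.27407 | 0.843 | 0.67 | 2.36 | 3.62 | 11.26 | 0.129 | 0.59 | 2.93 |
| 1.2 | 2.45420 | 0.949 | 0.39 | 1.36 | 3.63 | 10.47 | 0.156 | 0.29 | 2.85 |
| 1.4 | 2.65000 | 1 | 0.12 | 0.57 | 3.22 | 10.18 | 0.119 | 0.00 | 2.71 |

**Lemma 1.** *Along the whole curve $Y=\beta(X)$, with $v=\beta'$, we have $P>0$. Moreover, $PN/D>\beta''$ if either $G>2$ or $0<K\le\bar K$.*

*Proof. The straight parts.* By (3), on the right

$$P\ge3.625\sin1.25-2.625-\alpha>0.01,$$

and on the left $P\ge3.625\sin0.97-2.625+\alpha>1$.

On either line, one of the angles $Y\pm X$ is a constant in $(0,\pi/2)$. Call the other one $s$. Then $N=G-2\cos s$, which is positive if $G>2$ or $\cos s\le0$. If $\cos s>0$, then $C>0$ and so $\bar K\le2.775$. In that case $K\le\bar K$ and (4) give $G\ge11.75/5.55>2$.

*The curved part.* Here $|v|\le1$, $0\le\beta''\le0.83$ and $|\beta'''|\le1.4$. Each $h\in\{C,S,B\}$ is half a sum or difference of sines or cosines of $Y\pm X$. Along the curve, therefore,

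$$|h'|\le1,\qquad |h''|\le1+v^2+\beta''\le2.83,\qquad |h'''|\le1+3v^2+3\beta''+|\beta'''|\le7.89.$$

Using $|A|\le1.8$, and (3) for $N_0$, we obtain

$$|P''|\le7.25(2.83)+2(0.83)+1.4(1.8)<26,$$

$$|N_0''|\le2.4\,(\beta''^2+|\beta'''|)+10\beta''+8<22,$$

$$D''\ge-(3.6+12.5)(2.83)>-46.$$

Also $|Z''|<8$, $|\bar K''|<3$ and $|(v^2)''|<4.2$.

On an interval of length 0.2, the error of linear interpolation is at most $1/200$ of the corresponding bound on the second derivative. Let a tilde denote the linear interpolant of a tabulated column. Then

$$P\ge\tilde P-0.13>0,\qquad N_0\ge\tilde N_0-0.11>0,\qquad D\le\tilde D+0.23.$$

So between adjacent nodes, $PN_0-\beta''D$ is bounded below by a quadratic with end values $R>0.1$. With the interval rescaled to $[0,1]$, the leading coefficient of this quadratic is $\Delta P\,\Delta N_0-\Delta\beta''\,\Delta D$, where $\Delta$ is the difference between adjacent rows. This is below 0.4 on every interval, the largest value being 0.3172 on the first. The quadratic therefore lies less than 0.1 below its chord, and is positive. Hence $PN>\beta''D$ whenever $G\ge G_0$, and in particular when $G>2$.

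It remains to show that $K\le\bar K$ implies $G\ge G_0$. The table and the interpolation bound give $\bar K<3$. Since $Z^2\ge1.4Z-0.49$,

$$L+(L/k)v^2+Z^2-2\bar KG_0\ \ge\ 9.64+0.42v^2+1.4Z-3.6\bar K .$$

The right side exceeds 0.16 at every node. Its interpolation error is at most $(0.42\cdot4.2+1.4\cdot8+3.6\cdot3)/200<0.12$. It is thus positive, and (4) gives $G>G_0$. ∎

The *channel* of an itinerary is

$$\Omega=\{(X,Y):\ |Y-j_n\pi|\le\beta(X-n\pi)\ \text{ for every }n\}.$$

Its two boundaries are graphs with slope at most 1 in absolute value. Since $\beta(X)>|X|$, it contains the polygon $Y=\ell(X)$ through the chosen moguls. A point of $\Omega$ on row $n$ is within $\beta(0)/q<1.16$ meters of mogul $j_n$.

Between rows $n$ and $n+1$, put $s=X-n\pi$. The constraints from these two rows give $|Y-\ell|\le\beta(0)$. One of $Y\pm X$ equals $Y-\ell$ modulo $2\pi$, so

$$C\ge\tfrac12(\cos\beta(0)-1)>-0.62\quad\text{on }\Omega. \tag{5}$$

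The same constraints bound the width in $Y$ by $\beta(s)+\beta(s-\pi)-\pi$. By convexity this is at most $\beta(0)+1.25<\pi$. Thus the channel is less than 2 meters wide.

## 4. The Board Sliding in a Channel

The board must be slow enough to turn, but fast enough not to stall. One variational problem gives both bounds.

For a function of $t\le0$, write $\langle h\rangle=c\int_{-\infty}^0e^{ct}h\,dt$. For $r\in\Omega$, define

$$E(r)=\sup\,\langle U-K+C\rangle, \tag{6}$$

over locally absolutely continuous curves $\gamma:(-\infty,0]\to\Omega$ with $\gamma(0)=r$.

Because $a/(bc)=1$, the integrand $e^{ct}(U-K+C)$ differs by a total derivative from $-e^{ct}(K-H/b)$. Its Euler–Lagrange equations are therefore the equations of the board. The function $K-U-C$ is bounded below, and is convex and quadratically coercive in the velocity. So the direct method gives a maximizing curve $\gamma$. Each restriction of $\gamma$ to $(-\infty,t]$ is, after a shift of time, a maximizer for its own endpoint.

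**The value is the energy.** Reparametrizing time keeps a curve in $\Omega$. These variations give the du Bois-Reymond equation, in the sense of distributions:

$$\frac d{dt}\big[e^{ct}(K+C)\big]=c\,e^{ct}(U-K+C). \tag{7}$$

The bracket and its derivative are integrable on $(-\infty,0]$, so the bracket tends to 0 at $-\infty$. Integrating gives

$$K+C=E(\gamma(t))\quad\text{for almost every }t. \tag{8}$$

**A lower bound.** Through $r$ passes a graph in $\Omega$ with $|v|\le1$, namely a convex combination of the two boundaries. Travel along it with $U=3.7$. Then $|V|\le0.4U$, $|\dot C|\le pU$ and $W=-aU+b\dot C$, so

$$gK\le1.3212\,U^2-U\dot C/4.$$

Integration by parts gives $\langle\dot C\rangle=\frac12(C(r)-\langle C\rangle)$. With $\nu=3.7/(8g)\in(0,1)$, inequality (5) yields

$$E(r)\ge3.7-\frac{1.3212(3.7)^2}g+\nu C(r)+(1-\nu)\langle C\rangle>1.85-0.62>1.2 .$$

**An upper bound.** Put $u=2.654+0.06\,C+(0.36/\pi)B$. On any curve, $\dot C=2W+U/2$ and $\dot B=pCU-qJV$. Completing squares,

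$$U-K-2\dot u=(0.94-0.144C)U+0.36JV-0.24W-\frac{U^2+V^2+W^2}g$$

$$\le\frac g4\big[(0.94-0.144C)^2+0.1296J^2+0.0576\big].$$

It follows that

$$U-K+C-u-2\dot u\le-0.3464+0.2763|C|+0.0509C^2+0.3178J^2+0.1146|B|.$$

Now use, in turn, $0.1146|B|\le0.0183+0.18B^2$, then $B^2\le1-C^2-J^2$, and then $J^2\le(1-|C|)^2$. The right side is at most

$$-0.0103+0.0007|C|+0.0087C^2<0.$$

Since $\langle u+2\dot u\rangle=u(r)$, we get $E\le u$. Together with (8), the two bounds give

$$0.2\le K\le\bar K-0.005\quad\text{almost everywhere on }\gamma. \tag{9}$$

**The maximizer is a true motion.** Consider a board on the curve $Y=\beta(X)$, and put $\delta=Y-\beta(X)$. Suppose $\dot\delta=0$ and $K\le\bar K$. If the board is moving, then $\ddot\delta=\dot X^2(PN/D-\beta'')$. If it is at rest, then $\ddot\delta=gP/(bD)$, with $P$ evaluated at $v=\beta'$. Both are positive by Lemma 1. By compactness,

$$\dot\delta=0\ \text{ and }\ K\le\bar K\quad\Longrightarrow\quad\ddot\delta>0 \tag{10}$$

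throughout a neighborhood of the curve. By symmetry, the same holds for each of the locally finitely many curves that define $\Omega$.

Fix $t_0<0$. Let $\zeta$ maximize the integral in (6) over $[t_0-\varepsilon,t_0+\varepsilon]$, with the endpoints of $\gamma$ but with no constraint. Then $\zeta$ is a smooth motion of the board. Comparison with $\gamma$ bounds its mean square speed independently of $\varepsilon$. The equations of motion then bound its speed and acceleration. Its velocity therefore differs by $O(\varepsilon)$ from the mean velocity of $\gamma$ on the interval. By (9), $\zeta$ satisfies $K\le\bar K$ when $\varepsilon$ is small.

Constraints that are strict at $\gamma(t_0)$ remain strict on $\zeta$. For each of the others, (10) shows that $\delta$ has no interior maximum along $\zeta$. So $\zeta$ lies in $\Omega$. Hence $\gamma$ does at least as well as $\zeta$ and is itself an unconstrained maximizer near $t_0$. It is therefore a motion of the board.

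**Passing to the limit.** Equation (7) says that

$$U=2K+2\frac d{dt}(K+C).$$

By (9), the board advances at least $0.4T$, less a fixed constant, in any time $T$. In particular $x\to-\infty$ in the past.

Take endpoints $r$ with $x\to+\infty$, and shift time so that each maximizer has $x(0)=0$. The speeds are bounded, so the final times tend to infinity. A subsequence converges to a motion in $\Omega$ that is defined for all time and satisfies (9). Its speed $\sqrt{gK}$ lies between 1.4 and 6.1, and it follows the itinerary. This proves part 1.

## 5. The Sled in a Channel

For $U\le4.9$ we have $G>2$, so Lemma 1 applies. The right side of (2) is cubic in $v$, so we must also prevent the path from turning straight across the hill. The factors in (1) satisfy

$$\frac{|H_y-y'H_x|}{1+H_x^2+H_y^2}\le\tfrac12\sqrt{1+y'^2},\qquad |H_{xx}+2H_{xy}y'+H_{yy}y'^2|\le b(p^2+q^2y'^2).$$

For $U\ge3$, the curvature of the path in the $(x,y)$ plane is therefore at most

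$$\tfrac12\max(g/U^2+bp^2,\ bq^2)<0.65 .$$

**Lemma 2.** *There is a constant $v_0$, independent of the itinerary, such that every graph over the whole $x$ axis that lies in $\Omega$ and has curvature at most 0.65 satisfies $|v|\le v_0$.*

*Proof.* Let $\theta=\arctan y'$ and $\theta_*=\arctan0.4$, and let $s$ be arc length. The channel is less than 2 meters wide, and its boundaries have $|y'|\le0.4$. So on any arc

$$\int\sin(\theta-\theta_*)\,ds=(\Delta y-0.4\,\Delta x)\cos\theta_*\le2\cos\theta_* .$$

Suppose $\theta=\theta_0>\theta_*$ at some point. Integrate over a length $(\theta_0-\theta_*)/0.65$ on each side of that point. The result is

$$1-\cos(\theta_0-\theta_*)\le0.65\cos\theta_*<0.61.$$

At $\theta_0=\pi/2$ the left side would exceed 0.62. So $\theta_0$ is bounded away from $\pi/2$. Negative slopes are treated in the same way. ∎

Suppose first that the steps have period $m$. Write (2) as $Y''=\mathcal F(X,Y,v)$. Let $\hat Y$ be the value nearest to $Y$ in the cross section of $\Omega$ at $X$. Let $\hat v$ be the value nearest to $Y'$ in $[-v_0-1,v_0+1]$. Consider

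$$Y''=\mathcal F(X,\hat Y,\hat v)+Y-\hat Y. \tag{11}$$

For $h=Y-(j_m-j_0)X/m$, this equation sets $h''-h$ equal to a bounded continuous function of $(X,h,h')$ with period $m\pi$ in $X$. Schauder's theorem gives a solution $h$ of that period.

Suppose this solution rises above the channel. At a point where the excess is greatest, let $\beta_n$ be a translate of $\beta$ that forms the upper boundary there. Then $Y-\beta_n$ has a positive maximum, so $Y'=\beta_n'$ and $Y''\le\beta_n''$. But (11) and Lemma 1 give $Y''>\beta_n''$, a contradiction. The lower boundary is handled symmetrically.

Thus $\hat Y=Y$. Truncating $v$ preserves the curvature bound, so Lemma 2 gives $\hat v=Y'$. The solution is a true path of the sled.

Any itinerary agrees on $[-n,n]$ with one that has periodic steps. The corresponding paths have uniformly bounded slopes. As $n\to\infty$, a subsequence converges to a path in the required channel. This proves part 2.

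## 6. Multiple Boards and Sleds

Fix either vehicle, and reduce $X$ and $Y$ modulo $2\pi$. The complete motions that lie in some channel and satisfy (9), or $|v|\le v_0$ for the sled, form a compact invariant set $\Lambda$. Every invariant measure on $\Lambda$ has $\bar U\ge0.4$.

For each itinerary with $j_0=0$, choose such a motion with $x(0)=0$. Given a large $T$, select a maximal subfamily in which any two states are more than $1/2$ apart at some time in $[0,T]$. Each chosen motion then stays within $1/2$ of some selected motion $i$. This also holds before reduction modulo $2\pi$, since the starting points are at most $2\beta(0)<2\pi-\frac12$ apart.

When motion $i$ crosses row $n$, the two itineraries satisfy

$$\pi|j_n-j_n'|\le2\beta(0)+1<2\pi,$$

so $j_n=j'_n$ by parity. They therefore share their first $n_i=\lfloor x_i(T)/5\rfloor$ steps. These initial words cover all sequences of steps, and hence

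$$\sum_i2^{-n_i}\ge1,\qquad\text{so}\qquad\sum_i\exp\Big(-\frac{\log2}5\int_0^TU_i\,dt\Big)\ge\frac12 .$$

This says that the topological pressure of $-U(\log2)/5$ on $\Lambda$ is nonnegative.

By the variational principle, that pressure is the supremum of $h_\mu-\bar U(\log2)/5$ over invariant measures $\mu$. Entropy is upper semicontinuous in $\mu$ for $C^\infty$ systems (Newhouse, Ann. of Math. 129, 1989). So an ergodic measure attains the supremum, and it has $h_\mu\ge\bar U(\log2)/5$.

Ruelle's inequality bounds $h_\mu$ by the sum of the positive Lyapunov exponents. It remains to see that only one exponent is positive.

- The sled has three exponents. One is zero, and one is negative by Ruelle's inequality for the reversed flow.
- The flow of the board multiplies the symplectic form by $e^{-ct}$. Its exponents therefore come in pairs with sum $-c$ (Wojtkowski and Liverani, Comm. Math. Phys. 194, 1998). They are $\lambda,\ 0,\ -c,\ -c-\lambda$.

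In both cases the largest exponent is at least $h_\mu$, which proves part 3. Along motions typical for $\mu$, almost every infinitesimal error grows on average by a factor of at least 2 per row.

## 7. Chaos without Friction (Hamiltonian)

Now let $a=c=0$. The energy $E=K+C=2f-1$ lies in $[0.8,1)$. The mogul tops are out of reach, and a different argument is needed. Choose the unit of time so that $gbp^2=1$. Then

$$\ddot X=\phi\sin X\cos Y,\qquad\ddot Y=k\phi\cos X\sin Y,\qquad \dot X^2+\frac{\dot Y^2}k+\frac{\dot C^2}L=2(E-C), \tag{12}$$

where

$$\phi=\frac{L-(\dot X^2+\dot Y^2)C+2\dot X\dot YJ}{L+B^2+kS^2}.$$

The energy relation gives $|2\dot X\dot YJ|\le5(1-C)(1-|C|)\le5$. For $C\ge0$ it also gives $(\dot X^2+\dot Y^2)C\le12.5\,C(1-C)<3.2$. So $\phi>0$ everywhere, and $\phi<1.5$ where $C\ge0$.

Draw the square $Q=[0,\pi]^2$ with $X$ horizontal. Its corners $(0,0)$ and $(\pi,\pi)$ are inaccessible moguls, and the other two are pits. Its sides lie on invariant lines, so every motion not contained in such a line crosses it transversally.

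Put $\xi=X-\pi/2$ and $\eta=\pi/2-Y$. Consider a stretch of motion in $Q$ on which $\eta\ge0$ increases and $\xi\ge-0.3\eta$. By (12), $\dot Y^2/k$ falls on this stretch by at most

$$2(1.5)(0.3)\int_0^{\pi/2}\eta\cos\eta\,d\eta<0.52. \tag{13}$$

**Boards launched from the center.** Launch boards from the center of $Q$ with $\dot Y\le0$, letting the initial $\dot X$ run from $-0.6$ to $\sqrt{2E}$.

Suppose the initial $\dot X$ is at most 0. Then initially $\dot Y^2/k\ge1.24$. As long as $\dot Y\le-2$, we have $\dot X\ge-0.6$, and so $\xi\ge-0.3\eta$. By (13), $\dot Y^2\ge0.72k=4.5$. These bounds therefore persist until the board leaves $Q$. If instead the initial $\dot X$ is positive, both $\xi$ and $\eta$ increase and accelerate. Every launch thus leaves through the bottom or the right side, and the exit state varies continuously.

On the first launch, as long as $\dot X\le0$, we have $\phi\le1+1.2|\dot Y|\cos\eta/L$. The gain in $\dot X$ is then at most

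$$\int_0^{\pi/2}\sin\eta\,\Big(\frac12+\frac{1.2}L\cos\eta\Big)d\eta<0.56.$$

So this board leaves through the bottom with $\dot X<0$.

On the last launch $\dot X^2\ge2E$, so (12) gives $d\eta/d\xi\le2.8\sqrt{\sin\xi\sin\eta}$. Hence $\sqrt\eta\le(2.8/3)\,\xi^{3/2}$. If this board reaches the bottom, it does so with $\xi>1.2$ and slope at most 2.8. With $d=\pi-X$, its exit state then satisfies

$$d\le\pi/2,\qquad\dot X>0,\qquad d\,|\dot Y|/\dot X<\pi/2. \tag{14}$$

If some launch leaves at $X=\pi$, the first such launch leaves at the corner $(\pi,0)$, and slightly earlier launches satisfy (14). In either case there is an interval of launches that all leave through the bottom with $d>0$. We may take it to begin with a launch $M$ that exits with $\dot X=0$, and to end with one that satisfies (14).

The launch $M$ must start with $\dot X<0$. Extended backward by the half-turn symmetry about the center, its path is a graph $X=\chi(Y)$ across $Q$. On its lower half, $-0.3\eta\le\xi\le0$. Put $\psi=X-\chi(Y)$.

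**Lemma 3.** *There is a time $t_*$ such that $\psi$ takes both signs on every stretch of motion in $Q$ of duration $t_*$.*

*Proof.* Otherwise compactness and the half-turn symmetry give a motion that stays in $Q$ for all time with $\psi\ge0$. Passing to its orbit closure, we may assume that $X$ attains its minimum. The motion along $X=\pi$ leaves $Q$, so this minimum lies in $(0,\pi)$. At the minimum, $\dot X=0$ and $\ddot X\ge0$. Hence $\eta\ge0$ and $\cos X\le0.15\pi$. Treating the two signs of $\cos X$ separately, we find

$$\frac{\dot Y^2}k=\frac{2(E-C)}{1+kS^2/L}>0.57.$$

Follow the motion in the direction of time in which $\eta$ increases. Since $\psi\ge0$, estimate (13) applies. The board therefore crosses the bottom of $Q$, a contradiction. ∎

**The passage map.** Let $\Sigma$ be the set of states on the bottom of $Q$ with $d>0$ and $\dot Y>0$. Use coordinates $z=(d,\dot d)$, and write $z^*=(d,-\dot d)$. The first exit time $\tau:\Sigma\to(0,\infty]$ is continuous.

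Call $z$ *passing* if it leaves through the top or left side, and *returning* if it leaves through the bottom or right side. These two sets are open and disjoint. The set $\mathcal R\subset\Sigma$ defined by (14) consists of returning points, because $\ddot X\ge0$ and $\ddot Y\le0$ in the lower right quarter of $Q$.

For a passing point, use the exit state to define the continuous map

$$\Phi(z)=(X+Y-\pi,\ \dot X).$$

An exit on the left side gives a point with $d\le0$ and $\dot d<0$. Every other passing exit gives a point of $\Sigma$. That point is the entry state of the next square, identified with $Q$ by the symmetry $(X,Y)\mapsto(\pi-X,Y-\pi)$. Combining the half-turn with time reversal shows that

$$\Phi(z)\in\Sigma\quad\Longrightarrow\quad\Phi(z)^*\text{ is passing and }\tau(\Phi(z)^*)=\tau(z). \tag{15}$$

Reverse the launches found above. Their entry states form a simple analytic arc $\Gamma\subset\Sigma$, and they are passing by the half-turn symmetry. The arc runs from $z_0=(d_0,0)$, where $d_0>\pi/2$, to a point $z_1$ with $z_1^*\in\mathcal R$. Let $\tau_0$ be the maximum of $\tau$ on $\Gamma$.

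Extend $\Gamma^*$ to a curve $\rho^*$ as follows. From $z_1^*$, decrease $d$ to 0 while keeping $\dot Y/\dot X$ fixed; this stays in $\mathcal R$ while $d>0$. Then continue down the axis $d=0$ to infinity. Let $\rho$ be the mirror image of $\rho^*$. For passing $z$ with $\tau(z)>\tau_0$, (15) gives

$$\Phi(z)\notin\Gamma^*,\qquad\text{and}\qquad\Phi(z)\in\rho\ \Longrightarrow\ \Phi(z)\in\Gamma. \tag{16}$$

Let $\theta$ be the polar angle about $z_0$. The curves $\rho$ and $\rho^*$ join $z_0$ to infinity with $\theta$ bounded. So there is $\Theta\ge\pi$ such that any path avoiding $z_0$, on which $\theta$ has range greater than $\Theta$, meets both curves.

Call a path in $\Sigma\setminus\{z_0\}$ *good* if it runs from $\Gamma$ to $\mathcal R$ and $\theta$ has range at most $\Theta$ on it. The segment from $z_1$ to $z_1^*$ is good.

**Lemma 4.** *For each $T>\tau_0$ there is $T'>T$ with the following property. Every good path has a subpath of passing points, with $T\le\tau\le T'$, whose image under $\Phi$ is good.*

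*Proof.* The vector $(\psi,\dot\psi)$ vanishes only on $M$ and its reverse. For passing $z$ with $\tau(z)>\tau_0$, let $w(z)$ be the angle through which this vector turns during the passage. The vector crosses the axis $\psi=0$ only clockwise. By Lemma 3, $|w|\to\infty$ uniformly as $\tau\to\infty$. On the other hand, $w$ is bounded on $\{\tau=T\}$. Indeed, the stretches of duration $T$ in $Q$ form a compact set on which the vector never vanishes.

At entry, the vector equals $z_0-z$. At an exit through the top, it equals $\Phi(z)-z_0$. At an exit through the left side, both it and $\Phi(z)-z_0$ have negative first coordinate. Along a path of such points, therefore, the changes in $\theta(\Phi(z))$ and in $\theta(z)+w(z)$ differ by at most $2\pi$.

A good path begins with a passing point and ends with a returning one. So $\tau\to\infty$ along its initial interval of passing points. That interval contains a subpath on which $\tau$ goes from $T$ to $T'$ and stays between them. Choose $T'$ so large that $\theta\circ\Phi$ must change by more than $2\Theta$ on this subpath. The choice does not depend on the good path.

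The image then meets $\rho$, and later meets $\rho^*$. By (16), the meeting with $\rho$ lies on $\Gamma$ and not on $\rho^*$. Follow the image from there until it first reaches $\rho^*$ or the axis $d=0$. If $d>0$ at that point, the point lies in $\mathcal R$ by (16). If $d=0$, then $\dot d<0$, so slightly earlier points lie in $\mathcal R$, and we stop at one of them. The resulting path avoids $\rho^*$ except possibly at its end, so it is good. ∎

Apply Lemma 4 with some $T_1>\tau_0$, and again with $T_2>3T_1'$. Call a passage *short* if its duration lies in $[T_1,T_1']$, and *long* if it lies in $[T_2,T_2']$. By iterating the lemma, every finite sequence of short and long passages occurs through successive squares $Q+(0,i\pi)$.

For $0\le i\le2n$, make the even passages short and choose the odd ones freely. This gives $2^n$ boards, each of which finishes within time $(2n+1)T_2'$.

Suppose that at some odd $i$ one board has a short passage and another has a long one. The first goes from $Y=(i-\frac12)\pi$ to $Y=(i+\frac32)\pi$ within time $3T_1'$. If the second always stayed less than $\pi/2$ from it, the second would cross square $i$ within that time, which is impossible. Both start at $Y=0$, so at some moment their $Y$ coordinates differ by exactly $\pi/2$. They are then also $\pi/2$ apart modulo $2\pi$.

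The topological entropy is therefore at least $(\log2)/(2T_2')>0$. This proves part 4.

## 8. Conclusion

At the parameters printed in Lorenz's book, the board, the sled and the frictionless board all have positive topological entropy. The first two can reproduce any sequence of coin tosses, one toss for every 5 meters of hill. In particular, every mean sideways drift between $-0.4$ and $0.4$ meters per meter downhill occurs.

The theorem concerns Lorenz's equations as written, which hold the vehicle on the surface whatever the sign of $F$. It does not show that the chaotic motions attract a set of initial states of positive volume, or that the chaotic sea has positive area. The computed pictures suggest both, and both remain to be proved.
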